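\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Shift}{\mathrm{Shift}}

\begin{document}

\title[Lozenge tilings of a cylinder: a short proof]{A short proof of Gaussian free field fluctuations for lozenge tilings of a cylinder}
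\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn, Russkikh and Van Peski proved that the height fluctuations of $q^{\vol}$-distributed cylindric partitions converge to the Gaussian free field, with an extra discrete Gaussian term in the shift-mixed model. We give a short proof of both theorems. A unitary change of basis diagonalizes the transfer operator, and in the new basis the centered height function becomes asymptotically linear in the creation and annihilation operators. The limit law is then read off from a single trace. No correlation kernel, joint moment formula or cumulant estimate is needed, and the test functions $t^{ky}$ may have any real exponent $k>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A cylindric partition \cite{GK97} can be pictured as a periodic array of integers, as a pile of unit cubes against a wall that closes up on itself, or as a lozenge tiling of an infinite cylinder. Give each pile a probability proportional to $q^{\vol}$, where $\vol$ counts its cubes. When $q\to1$ and the circumference grows like $1/|\log q|$, the surface of the pile approaches a deterministic shape. A conjecture of Kenyon and Okounkov \cite{KO07}, made for simply connected domains, suggests that the fluctuations around this shape form a Gaussian free field in an explicit conformal structure.

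Okounkov and Reshetikhin \cite{OR03} analyzed the $q^{\vol}$ measure on ordinary plane partitions by means of Schur processes. Borodin \cite{Bor07} developed the periodic version and found the local statistics on the cylinder; see also Betea and Bouttier \cite{BB19}. The global fluctuations were determined by Ahn, Russkikh and Van Peski \cite{ARV22}, who confirmed the predicted picture. Results of the same kind have since been obtained for tilings of other multiply connected domains, for example in \cite{BGG26,CD26}, but these concern different models.

The purpose of this paper is to give a simpler proof of the theorems of \cite{ARV22}. None of the results of \cite{ARV22} or \cite{Bor07} is used.

\subsection{Lozenge tilings and cylindric partitions}

Throughout, $t\in(0,1)$ is fixed and
\[
L=2N,\qquad q=t^{1/L},\qquad \beta=|\log t|,\qquad \Z'=\Z+\tfrac12 .
\]
For partitions $\mu,\lambda$, write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. A \emph{cylindric partition} is a sequence
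\[
\lambda^{(1)}\prec\lambda^{(2)}\succ\lambda^{(3)}\prec\cdots\prec\lambda^{(L)}\succ\lambda^{(1)},
\]
indexed modulo $L$, and its volume is $\vol=\sum_j|\lambda^{(j)}|$. The \emph{$q^{\vol}$ measure} gives it probability proportional to $q^{\vol}$. The associated tiling has its horizontal lozenges in column $j$ at the positions $\lambda^{(j)}_i-i+\frac12$, $i\ge1$. Its \emph{height function} is
\[
h_N(j,y)=\#\bigl\{x\in\Z' : x<y,\ x\ne\lambda^{(j)}_i-i+\tfrac12\text{ for all }i\bigr\},\qquad y\in\Z'.
\]

The \emph{shift-mixed $q^{\vol}$ measure} has a further parameter $u>0$. It is obtained by translating the tiling vertically by an independent discrete Gaussian $S$, with
\begin{equation}\label{eq:S}
\PP(S=s)\propto u^st^{s^2/2},\qquad s\in\Z .
\end{equation}
Its height function is therefore $h_N^{\Shift}(j,y)=h_N(j,y-S)$.

\subsection{Main results}

Put $y_0=\log2/\log t$. For $y>y_0$, define $\vartheta(y)\in(0,\pi)$ by
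\[
t^y=2\sin\tfrac{\vartheta(y)}2 .
\]
Let $\cH$ be the continuous function that vanishes for $y\le y_0$ and has $\cH'(y)=1-\vartheta(y)/\pi$ for $y>y_0$. We start with the limit shape, which will come out as a by-product.

\begin{theorem}[{\cite[Theorem 1.2]{ARV22}}]\label{thm:shape}
For each $\tau\in(0,1]$, as $N\to\infty$,
\[
\sup_{y\in L^{-1}\Z'}\bigl|L^{-1}h_N(\lfloor L\tau\rfloor,Ly)-\cH(y)\bigr|\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

The liquid region $\mathscr L=(0,1]\times(y_0,\infty)$ is mapped onto the cylinder $\cC=(0,\frac12)\times\R/\frac{\beta}{2\pi}\Z$ by
\[
\eta(\tau,y)=\frac{\vartheta(y)+\bi\beta\tau}{2\pi}.
\]
Since $e^{\bi\vartheta(y)}=\frac12\bigl(2-t^{2y}+\bi\sqrt{4t^{2y}-t^{4y}}\bigr)$ and $\pi-\vartheta(y)=2\arctan\sqrt{4t^{-2y}-1}$, these are the functions $\eta$ and $\cH$ of \cite{ARV22}. Let $\Phi$ be the Gaussian free field on $\cC$ with zero boundary conditions. For $\tau\in(0,1]$ and $k>0$, we compare
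\[
X_N(\tau,k)=\frac1L\sum_{y\in L^{-1}\Z'}h_N(\lfloor L\tau\rfloor,Ly)\,t^{ky}
\qquad\text{and}\qquad
\Xi(\tau,k)=\frac1{\sqrt\pi}\int_{y_0}^\infty\Phi(\eta(\tau,y))\,t^{ky}\,dy .
\]
The meaning of the last integral is recalled in Section~\ref{sec:gff}. The main theorem is the following.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{ARV22}}]\label{thm:main}
For any $\tau_1,\dots,\tau_n\in(0,1]$ and any real $k_1,\dots,k_n>0$,
\[
\bigl(X_N(\tau_l,k_l)-\E X_N(\tau_l,k_l)\bigr)_{1\le l\le n}\longrightarrow\bigl(\Xi(\tau_l,k_l)\bigr)_{1\le l\le n}
\]
in distribution as $N\to\infty$.
\end{theorem}

Define $X_N^{\Shift}$ in the same way as $X_N$, using $h_N^{\Shift}$.

\begin{theorem}[{cf.\ \cite[Theorem 1.9]{ARV22}}]\label{thm:shift}
For any $u>0$ and $\tau_l,k_l$ as above,
\[
\bigl(X^{\Shift}_N(\tau_l,k_l)-\E X_N(\tau_l,k_l)\bigr)_{1\le l\le n}\longrightarrow
\Bigl(\Xi(\tau_l,k_l)-S\int_{y_0}^\infty\cH'(y)\,t^{k_ly}\,dy\Bigr)_{1\le l\le n}
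\]
in distribution as $N\to\infty$, where $S$ has law \eqref{eq:S} and is independent of $\Phi$.
\end{theorem}

\begin{remark}
References to \cite{ARV22} follow its arXiv text. The fluctuation theorems are stated there for integer $k_l$, and the asymptotic computations in its Section 5 are carried out for even exponents. The proof below treats all real $k_l>0$ at once. Our normalization $t=q^{2N}$ is the one used in those computations; the introduction of \cite{ARV22} prints $q=t^{1/N}$.
\end{remark}

\subsection{Methods}

The proof in \cite{ARV22} starts from Borodin's correlation kernel for the shift-mixed process. Frobenius' elliptic determinant turns it into contour integrals for all joint moments. The shift is then removed, the formulas are continued analytically in the parameters, and the higher cumulants are bounded by an expansion over connected graphs.

Our proof handles one observable at a time and has three steps.
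\begin{enumerate}
\item Up to a scalar and two explicit unitary factors, the transfer operator is $q^D$, where $D$ counts boxes. Once around the cylinder this gives $t^D$, which does not depend on $N$.
\item One residue computation expresses $X_N(\tau,k)$ in the new basis. After centering, it converges on each basis vector to a linear combination of creation and annihilation operators.
\item This convergence of self-adjoint operators implies convergence of their exponentials, and hence of joint characteristic functions.
\end{enumerate}
The third step replaces the whole analysis of higher moments. The outside inputs are basic properties of Schur functions, the $q$-binomial and triple product identities, and two textbook facts about operators, stated in Section~\ref{sec:fock}. Step (1) uses the alternating interlacing pattern of the model, so we do not recover the moment formulas of \cite{ARV22} for general periodic Schur processes.

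The ingredients have a history. Transfer operators for these models come from \cite{OR03}, and their traces from \cite{BB19}. The operator $V_0$ of Section~\ref{sec:conj} is the Schur case of the free field form of Macdonald's difference operator \cite{AMOS95}, and the $V_m$ are, up to normalization, the operators $\cE_{-m}$ of Okounkov and Pandharipande \cite{OP06}. Koshida \cite{Kos20} used such operators to compute moments of periodic Macdonald processes. Conjugating by a Weyl operator and taking a strong limit is Hepp's method for classical limits \cite{Hep74}. Closest in spirit are the work of Moll \cite{Mol15}, who derives Gaussian fluctuations of Schur and Jack measures by viewing them as coherent states, and that of Duits \cite{Dui18}, who derives free field fluctuations of non-colliding paths from limits of recurrence matrices. See also Spohn \cite{Spo99} for bosonization of stepped surfaces. Our contribution is to combine these ideas with the exact diagonalization in step (1).

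\subsection{Organization}

Section~\ref{sec:gff} expands the limiting covariance in Fourier modes. Sections~\ref{sec:model} and~\ref{sec:conj} contain the exact formulas for the measure and for the observable. Section~\ref{sec:asym} takes the limit, and Section~\ref{sec:proofs} proves the three theorems.

\section{Gaussian free field and Green's function}\label{sec:gff}

Write $(a;t)_\infty=\prod_{n\ge0}(1-at^n)$. The Dirichlet Green's function of $\cC$ is
\[
G(\eta,\eta')=-\frac1{2\pi}\log\left|\frac{\Theta(\eta-\eta')}{\Theta(\eta+\overline{\eta'})}\right|,
\]
where, with $z=e^{2\pi\bi\eta}$ and by Jacobi's triple product identity,
\[
\Theta(\eta)=\sum_{m\in\Z}(-1)^mt^{m(m+1)/2}z^{m+1/2}=-z^{-1/2}(t;t)_\infty(z;t)_\infty(t/z;t)_\infty .
\]
The field $\Phi$ is the centered Gaussian field with covariance $G$. Thus the $\Xi(\tau,k)$ are by definition centered and jointly Gaussian, with
\begin{equation}\label{eq:covdef}
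\cov\bigl(\Xi(\tau,k),\Xi(\tau',k')\bigr)=\frac1\pi\int_{y_0}^\infty\!\int_{y_0}^\infty G\bigl(\eta(\tau,y),\eta(\tau',y')\bigr)\,t^{ky+k'y'}\,dy\,dy' .
\end{equation}

Let $c_m(k)=c_{-m}(k)$ be the Fourier coefficients of $g(\vartheta)=|1-e^{\bi\vartheta}|^k$. The substitution $\vartheta=\vartheta(y)$ carries the measure $t^{ky}dy$ on $(y_0,\infty)$ to $(k\beta)^{-1}g'(\vartheta)\,d\vartheta$ on $(0,\pi)$. Integration by parts therefore gives, for $m\ge1$,
\begin{equation}\label{eq:f}
f_m(k):=\frac1\pi\int_{y_0}^\infty\sin(m\vartheta(y))\,t^{ky}\,dy=-\frac{m\,c_m(k)}{k\beta},
\qquad
\int_{y_0}^\infty\cH'(y)\,t^{ky}\,dy=\frac{c_0(k)}{k\beta}.
\end{equation}

\begin{lemma}\label{lem:cov}
For $\tau,\tau'\in(0,1]$ and $k,k'>0$,
\[
\cov\bigl(\Xi(\tau,k),\Xi(\tau',k')\bigr)=\sum_{m\ge1}\frac{f_m(k)f_m(k')}{m}\,K_m(|\tau-\tau'|),
\qquad K_m(d):=\frac{t^{md}+t^{m(1-d)}}{1-t^m}.
\]
\end{lemma}

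\begin{proof}
We may assume $d=\tau-\tau'\ge0$. For $z=t^de^{\bi x}$, expanding the logarithms gives
\begin{equation}\label{eq:logtheta}
-\log\bigl|(z;t)_\infty(t/z;t)_\infty\bigr|=\sum_{m\ge1}\frac{K_m(d)}m\cos mx .
\end{equation}
Take $x=\vartheta\mp\vartheta'$, where $\vartheta=\vartheta(y)$ and $\vartheta'=\vartheta(y')$, and subtract:
\[
G\bigl(\eta(\tau,y),\eta(\tau',y')\bigr)=\frac1\pi\sum_{m\ge1}\frac{K_m(d)}m\sin m\vartheta\,\sin m\vartheta' .
\]
Now integrate term by term in \eqref{eq:covdef}. This is allowed even for $d=0$: the series \eqref{eq:logtheta} converges in every $L^p$ with $p<\infty$ by the Hausdorff--Young inequality, and $g'\in L^{p'}(0,\pi)$ for some $p'>1$.
\end{proof}

\section{The model}\label{sec:model}

\subsection{Fock space}\label{sec:fock}

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions, graded by $\deg p_m=m$, with the Hermitian inner product in which the Schur functions $s_\lambda$ are orthonormal \cite[Chapter I]{Mac95}. The monomials in the $p_m$ are orthogonal, and the adjoint of multiplication by $p_m$ is $p_{-m}:=m\,\partial/\partial p_m$. Let $\cF$ be the completion of $\Lambda$. We identify a function $g$ on partitions with the diagonal operator $s_\lambda\mapsto g(\lambda)s_\lambda$ on its maximal domain. For example, $D(\lambda)=|\lambda|$ gives the contraction $(q^DF)(p)=F(qp_1,q^2p_2,\dots)$, which is trace class.

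The space $\cF$ is the bosonic Fock space over
\[
\fh=\Bigl\{v=(v_m)_{m\ge1} : \|v\|^2=\sum_m|v_m|^2/m<\infty\Bigr\}.
\]
For $v\in\fh$, the evaluation $F\mapsto F(v)$ at $p_m=v_m$ is the inner product with the vector $\exp(\sum_m\bar v_mp_m/m)\in\cF$. It thus extends continuously to $\cF$, and we regard elements of $\cF$ as functions on $\fh$. The \emph{Weyl operators} are
\begin{equation}\label{eq:weyl}
(W_vF)(p)=\exp\Bigl(-\frac{\|v\|^2}2+\sum_{m\ge1}\frac{v_mp_m}m\Bigr)F(p-\bar v),\qquad v\in\fh .
\end{equation}
We use two standard facts.
\begin{enumerate}
\item[(A)] Each $W_v$ is unitary, with $W_v^*=W_{-v}$. For real $v$, the operator
\[
Y_v=\sum_{m\ge1}\frac{v_m}m\,(p_m+p_{-m})
\]
is essentially self-adjoint on $\Lambda$, and its closure satisfies $e^{\bi Y_v}=W_{\bi v}$.
\item[(B)] Let $Y_N$ and $Y$ be self-adjoint. If $Y_NF\to YF$ for all $F$ in a core of $Y$, then $e^{\bi Y_N}\to e^{\bi Y}$ strongly.
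\end{enumerate}
For (A), see \cite[Section 20]{Par92} and \cite[Theorem X.41]{RS}. The latter uses the finite-particle vectors as a core. The smaller space $\Lambda$ is one too, since it is dense in each $n$-particle subspace and $Y_v$ is bounded there. For (B), the identity
\[
\bigl((Y_N\pm\bi)^{-1}-(Y\pm\bi)^{-1}\bigr)(Y\pm\bi)F=(Y_N\pm\bi)^{-1}(Y-Y_N)F
\]
gives strong resolvent convergence, and \cite[Theorem VIII.21]{RS} applies.

\subsection{Diagonalizing the transfer operator}

For $0\le a<1$, define $\rho(a)\in\fh$ by $\rho(a)_m=a^m/(1-q^{2m})$. Set
\[
U_j=W_{\rho(a_j)},\qquad a_j=\begin{cases}q^{1/2},&j\text{ even},\\ q^{3/2},&j\text{ odd}.\end{cases}
\]
Products of operators are written from left to right in increasing order of the index.

\begin{proposition}\label{prop:trace}
For bounded functions $g_1,\dots,g_L$ on partitions,
\[
\E\prod_{j=1}^Lg_j(\lambda^{(j)})=(t;t)_\infty\Tr\prod_{j=1}^L\bigl(U_j^*g_jU_j\,q^D\bigr).
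\]
\end{proposition}

\begin{proof}
Let $T=U_2q^DU_1^*$. The sequences $\rho=\rho(q^{1/2})$ and $\rho'=\rho(q^{3/2})$ satisfy $\rho'_m=q^m\rho_m$ and $\rho_m-q^m\rho'_m=q^{m/2}$. By the first relation, the two translations coming from \eqref{eq:weyl} cancel in $T$. By the second,
\[
TF=\sigma\exp\Bigl(\sum_{m\ge1}\frac{q^{m/2}p_m}m\Bigr)\,q^DF
\]
for a constant $\sigma>0$. Pieri's rule says that $\exp(\sum_mx^mp_m/m)\,s_\mu=\sum_{\lambda\succ\mu}x^{|\lambda|-|\mu|}s_\lambda$. Hence
\[
Ts_\mu=\sigma\sum_{\lambda\succ\mu}q^{(|\lambda|+|\mu|)/2}s_\lambda .
\]
Multiplying matrix entries around the cylinder, we get
\[
\sigma^L\sum q^{\vol}\prod_jg_j(\lambda^{(j)})=\Tr\bigl(g_1T^*g_2T\cdots g_{L-1}T^*g_LT\bigr)=\Tr\prod_j\bigl(U_j^*g_jU_j\,q^D\bigr),
\]
where the sum is over cylindric partitions. When all $g_j=1$, the terms are nonnegative and the right side is $\Tr t^D=1/(t;t)_\infty$. This gives both absolute convergence and the normalization.
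\end{proof}

\section{Conjugation formula}\label{sec:conj}

Fix $k>0$ and put $r=q^k$. The content of the box in row $i$ and column $j$ of a diagram is $\ct(\square)=j-i$. Define
\begin{equation}\label{eq:E}
\cE(\lambda)=1+\frac{(1-r)^2}r\sum_{\square\in\lambda}r^{\ct(\square)}=r^{-n}+(r-1)\sum_{i=1}^nr^{\lambda_i-i},
\end{equation}
where the second form holds for any $n\ge\ell(\lambda)$, by summing along rows.

The empty partition has height $\max(c,0)$ at $c+\frac12$. Adding a box of content $c$ moves one lozenge from $c-\frac12$ to $c+\frac12$, which raises the height by one at $c+\frac12$ and nowhere else. Summing against $r^{c+1/2}$ gives
\begin{equation}\label{eq:XE}
X_N(\tau,k)=\gamma\,\cE\bigl(\lambda^{(\lfloor L\tau\rfloor)}\bigr),\qquad
\gamma:=\frac{r^{3/2}}{L(1-r)^2},\qquad \lim_{N\to\infty}(1-r)\gamma=\frac1{k\beta}.
\end{equation}

In view of Proposition~\ref{prop:trace}, we need to compute $U_j^*\cE U_j$. Define operators $V_m:\Lambda\to\Lambda$ by
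\begin{equation}\label{eq:V}
\sum_{m\in\Z}z^m\,V_mF=\exp\Bigl(\sum_{l\ge1}\frac{(r^l-1)z^lp_l}l\Bigr)\,F\Bigl(\bigl(p_l+(1-r^{-l})z^{-l}\bigr)_{l\ge1}\Bigr).
\end{equation}
The operator $V_m$ raises degrees by $m$. For $0\le a<1$, define numbers $\phi_m$ by
\begin{equation}\label{eq:phi}
\sum_{m\in\Z}\phi_mz^{-m}=A(raz)\,A(a/z)\quad(|z|=1),\qquad A(w):=\frac{(w/r;q^2)_\infty}{(w;q^2)_\infty}.
\end{equation}
Note that $A$ is holomorphic in the unit disc and $A(0)=1$.

\begin{proposition}\label{prop:conj}
Let $0\le a<1$, $W=W_{\rho(a)}$ and $F\in\Lambda$. If $\sum_m\phi_mV_mF$ converges in $\cF$, then $WF$ lies in the domain of $\cE$ and
\[
W^*\cE WF=\sum_{m\in\Z}\phi_mV_mF .
\]
In particular, taking $a=0$, we have $V_0=\cE$ on $\Lambda$.
\end{proposition}

\begin{proof}
Put $\Psi=WF$ and $\Psi'=W\sum_m\phi_mV_mF$. Let $x_1,\dots,x_n$ be distinct points of $(0,1)$, and write $\Psi[x]$ for the value of $\Psi$ at $p_l=\sum_ix_i^l$. Let $v_l=\sum_ix_i^l-\rho(a)_l$. By \eqref{eq:weyl},
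\[
\Psi[x]=\Pi(x)F(v),\qquad \Psi'[x]=\Pi(x)\sum_m\phi_m\,(V_mF)(v),\qquad
\Pi(x):=\frac{e^{-\|\rho(a)\|^2/2}}{\prod_i(ax_i;q^2)_\infty}.
\]
At $p=v$ the series \eqref{eq:V} converges near the unit circle, and its exponential factor equals $A(raz)^{-1}\prod_i\frac{1-x_iz}{1-rx_iz}$. Multiplying by \eqref{eq:phi} and taking the constant term in $z$, we find
\[
\Psi'[x]=\frac{\Pi(x)}{2\pi\bi}\oint_{|z|=1}A(a/z)\,F\Bigl(\bigl(v_l+(1-r^{-l})z^{-l}\bigr)_{l\ge1}\Bigr)\prod_{i=1}^n\frac{1-x_iz}{1-rx_iz}\,\frac{dz}z .
\]
Outside the unit circle, the only poles are at $\infty$ and at the points $1/(rx_i)$. The pole at $\infty$ contributes $r^{-n}\Psi[x]$. Let $x^{(i)}$ be $x$ with $x_i$ replaced by $rx_i$. At $z=1/(rx_i)$ we have $\Pi(x)A(a/z)=\Pi(x^{(i)})$ and $(1-r^{-l})z^{-l}=(rx_i)^l-x_i^l$. So this pole contributes
\[
(1-r^{-1})\prod_{j\ne i}\frac{1-x_j/(rx_i)}{1-x_j/x_i}\;\Psi[x^{(i)}].
\]
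With $\Delta(x)=\prod_{i<j}(x_i-x_j)$, we obtain
\[
\Psi'[x]=r^{-n}\Psi[x]+(r-1)\,r^{-n}\sum_{i=1}^n\frac{\Delta(x^{(i)})}{\Delta(x)}\,\Psi[x^{(i)}].
\]

For $\ell(\lambda)\le n$, the formula $\Delta(x)s_\lambda[x]=\det(x_i^{\lambda_j+n-j})$ shows that
\[
\sum_i\Delta(x^{(i)})\,s_\lambda[x^{(i)}]=\Bigl(\sum_jr^{\lambda_j+n-j}\Bigr)\Delta(x)\,s_\lambda[x],
\]
while $s_\lambda[x]=0$ for $\ell(\lambda)>n$. Expand $\Psi=\sum\Psi_\lambda s_\lambda$ and $\Psi'=\sum\Psi'_\lambda s_\lambda$. The second form of \eqref{eq:E} then gives
\[
\sum_\lambda\Psi'_\lambda\,s_\lambda[x]=\sum_\lambda\cE(\lambda)\Psi_\lambda\,s_\lambda[x].
\]
Both series converge absolutely, since evaluation is continuous on $\cF$ and $0<\cE(\lambda)\le r^{-n}$ for $\ell(\lambda)\le n$. Rescaling $x$ separates the homogeneous components, so $\Psi'_\lambda=\cE(\lambda)\Psi_\lambda$ whenever $\ell(\lambda)\le n$. As $n$ is arbitrary, $\cE\Psi=\Psi'\in\cF$.
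\end{proof}

\begin{lemma}\label{lem:V}
If $m>|\mu|$, then $\|V_ms_\mu\|\le(1-r)\,r^{-|\mu|}\sqrt m$.
\end{lemma}

\begin{proof}
Replace $F$ by $p_mF$ in \eqref{eq:V} and take the constant term. Since $V_0=\cE$, this gives $\cE p_m-p_m\cE=(1-r^{-m})V_m$, that is,
\[
\langle s_\lambda,V_ms_\mu\rangle=\frac{\cE(\lambda)-\cE(\mu)}{1-r^{-m}}\,\langle s_\lambda,p_ms_\mu\rangle .
\]
The last inner product vanishes unless $\lambda$ is obtained from $\mu$ by adding $m$ boxes. Add them one at a time. The $i$th lies in a diagram of size $|\mu|+i$, so its content is at least $1-|\mu|-i$. Hence
\[
0\le\cE(\lambda)-\cE(\mu)\le(1-r)^2\sum_{i=1}^mr^{-|\mu|-i}=(1-r)\,r^{-|\mu|}(r^{-m}-1).
\]
Finally, $\|p_ms_\mu\|^2=m$, because $s_\mu$ does not involve the variable $p_m$.
\end{proof}

\section{Asymptotics}\label{sec:asym}

In this section $k>0$ is fixed, $N\to\infty$, and $a\in\{q^{1/2},q^{3/2}\}$. Put $\kappa=1+k/2$.

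\begin{lemma}\label{lem:phi}
For each $m$ we have $\phi_m\to c_m(k)$. Moreover $|\phi_m|\le C(1+|m|)^{-\kappa}$, with $C$ independent of $m$ and $N$.
\end{lemma}

\begin{proof}
By the $q$-binomial theorem \cite[(1.3.2)]{GR04},
\[
A(w)=\sum_{n\ge0}b_nw^n,\qquad b_n=\prod_{j=1}^n\frac{1-q^{2(j-\kappa)}}{1-q^{2j}} .
\]
As $q\to1$, each $b_n$ tends to $\prod_{j\le n}(j-\kappa)/j$, the coefficient of $w^n$ in $(1-w)^{k/2}$. Since $x\mapsto\log(1-q^{2x})$ is concave and $\kappa>1$,
\[
0<\frac{1-q^{2(j-\kappa)}}{1-q^{2j}}\le\Bigl(\frac{1-q^{2(j-1)}}{1-q^{2j}}\Bigr)^{\kappa}\qquad\text{for }j>\kappa .
\]
These bounds telescope. With $J=\lfloor\kappa\rfloor$ and $q=e^{-\varepsilon}$, we get for $n\ge J$
\[
n^\kappa|b_n|a^n\le|b_J|\Bigl(\frac{2Jn\varepsilon}{1-e^{-2n\varepsilon}}\Bigr)^{\kappa}e^{-n\varepsilon/2}.
\]
The factor after $|b_J|$ is a bounded function of $n\varepsilon$, and $b_0,\dots,b_J$ are bounded because they converge. Thus $|b_n|a^n\le C'(1+n)^{-\kappa}$ for all $n$ and $N$.

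This bound is summable. It implies the stated bound on $\phi_m=\sum_{n-n'=m}b_na^n\,b_{n'}(ra)^{n'}$, because $\max(n,n')\ge|m|$ in each term. It also shows that $A(raz)A(a/z)\to(1-z)^{k/2}(1-1/z)^{k/2}=|1-z|^k$ uniformly on the unit circle.
\end{proof}

By \eqref{eq:f} and Lemma~\ref{lem:phi}, $f_m(k)=O(m^{-k/2})$, so the real sequence $f(k)=(f_m(k))_{m\ge1}$ lies in $\fh$. The next proposition is the heart of the proof.

\begin{proposition}\label{prop:linear}
Fix $\tau\in(0,1]$, and write $X_N=X_N(\tau,k)$ and $j=\lfloor L\tau\rfloor$. Then
\begin{equation}\label{eq:mean}
(1-r)\,\E X_N\longrightarrow\frac{c_0(k)}{k\beta}.
\end{equation}
Moreover, the self-adjoint operators $\widetilde X_N(\tau,k):=U_j^*(\gamma\cE-\E X_N)U_j$ satisfy
\[
\widetilde X_N(\tau,k)F\longrightarrow Y_{f(k)}F\qquad\text{for every }F\in\Lambda .
\]
\end{proposition}

\begin{proof}
Take $F=s_\mu$. The vectors $\gamma\phi_mV_ms_\mu$ have different degrees, so they are orthogonal. They vanish for $m<-|\mu|$. By Lemmas~\ref{lem:V} and~\ref{lem:phi} and \eqref{eq:XE},
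\begin{equation}\label{eq:dom}
\|\gamma\phi_mV_ms_\mu\|^2\le C_\mu\,m^{-1-k}\qquad(m>|\mu|),
\end{equation}
uniformly in $N$. So Proposition~\ref{prop:conj} applies, and
\begin{equation}\label{eq:split}
U_j^*\,\gamma\cE\,U_js_\mu=\gamma\phi_0\,\cE(\mu)s_\mu+\sum_{m\ne0}\gamma\phi_mV_ms_\mu .
\end{equation}

The first term accounts for the mean. Proposition~\ref{prop:trace}, applied to $\min(\cE,M)$ with $M\uparrow\infty$, gives
\[
\E X_N=(t;t)_\infty\sum_\nu t^{|\nu|}\langle U_js_\nu,\gamma\cE\,U_js_\nu\rangle=\gamma\phi_0\,(t;t)_\infty\sum_\nu t^{|\nu|}\cE(\nu).
\]
By \eqref{eq:E} we have $0\le\cE(\nu)-1\le(1-r)^2|\nu|\,r^{-|\nu|}$, and $r\ge t^{1/2}$ for large $N$. Since $\gamma(1-r)^2=O(1/N)$, both $\E X_N$ and $\gamma\phi_0\cE(\mu)$ equal $\gamma\phi_0+O(1/N)$. This proves \eqref{eq:mean}, and shows that centering cancels the first term of \eqref{eq:split} in the limit.

For the other terms, expand \eqref{eq:V} to first order in $r-1$. For fixed $m\ne0$ this gives $V_ms_\mu/(r-1)\to p_ms_\mu$, in the finite-dimensional space of degree $|\mu|+m$. By \eqref{eq:XE}, Lemma~\ref{lem:phi} and \eqref{eq:f},
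\[
\gamma\phi_mV_ms_\mu\longrightarrow-\frac{c_m(k)}{k\beta}\,p_ms_\mu=\frac{f_{|m|}(k)}{|m|}\,p_ms_\mu .
\]
Orthogonality and the summable bound \eqref{eq:dom} allow us to sum over $m\neq0$. The limit is $Y_{f(k)}s_\mu$.
\end{proof}

\begin{remark}
When $k$ is an even integer, $A$ is a polynomial of degree $k/2$ and the sum in \eqref{eq:split} has at most $k$ terms. Lemma~\ref{lem:V} and the bound in Lemma~\ref{lem:phi} are needed only for the other exponents.
\end{remark}

\section{Fluctuations and limit shape}\label{sec:proofs}

\subsection{The unshifted model}

We need one trace. It is a standard computation with vertex operators (compare \cite[Section 2.2]{Kos20}), and we include the proof.

\begin{lemma}\label{lem:gauss}
Let $0<\tau_1\le\dots\le\tau_n\le1$, and put $\delta_l=\tau_{l+1}-\tau_l$, where $\tau_{n+1}=\tau_1+1$. For real $v^{(1)},\dots,v^{(n)}\in\fh$,
\[
(t;t)_\infty\Tr\prod_{l=1}^n\bigl(W_{\bi v^{(l)}}\,t^{\delta_lD}\bigr)
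=\exp\Bigl(-\frac12\sum_{l,l'=1}^n\sum_{m\ge1}\frac{v^{(l)}_mv^{(l')}_m}m\,K_m(|\tau_l-\tau_{l'}|)\Bigr).
\]
\end{lemma}

\begin{proof}
Iterating \eqref{eq:weyl} shows that the product sends $F$ to
\[
\exp\Bigl(\sum_m\frac{R_m+P_mp_m}m\Bigr)\,F\bigl((t^mp_m+Q_m)_{m\ge1}\bigr),
\]
where
\[
P_m=\bi\sum_lv_m^{(l)}t^{m(\tau_l-\tau_1)},\quad
Q_m=\bi\sum_lv_m^{(l)}t^{m(1+\tau_1-\tau_l)},\quad
R_m=-\frac12\sum_{l,l'}v_m^{(l)}v_m^{(l')}t^{m|\tau_l-\tau_{l'}|}.
\]
This operator is trace class because $\delta_n>0$. Its diagonal entries in the orthogonal basis of monomials factor over the variables $p_m$. For one variable, writing $[x^b]$ for the coefficient of $x^b$,
\[
\sum_{b\ge0}[x^b]\,e^{Px}(sx+Q)^b=\sum_{c\ge0}\frac{(PQ)^c}{c!}\sum_{b\ge c}\binom bcs^{b-c}=\frac1{1-s}\exp\Bigl(\frac{PQ}{1-s}\Bigr),\qquad 0<s<1 .
\]
Summing over monomials in $p_1,\dots,p_M$ and letting $M\to\infty$, we find that the left side of the lemma is $\exp\sum_m\frac1m\bigl(R_m+\frac{P_mQ_m}{1-t^m}\bigr)$. To finish, symmetrize $P_mQ_m$ in $l,l'$ and use
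\[
t^{md}+\frac{t^{m(1+d)}+t^{m(1-d)}}{1-t^m}=K_m(d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the points so that $\tau_1\le\dots\le\tau_n$, and fix $\xi_1,\dots,\xi_n\in\R$. With $\tau_{n+1}=\tau_1+1$, put $\delta_l^N=(\lfloor L\tau_{l+1}\rfloor-\lfloor L\tau_l\rfloor)/L$, so that $\delta_l^N\to\delta_l$. By Proposition~\ref{prop:trace} and cyclicity of the trace,
\begin{equation}\label{eq:char}
\E\exp\Bigl(\bi\sum_l\xi_l\bigl(X_N(\tau_l,k_l)-\E X_N(\tau_l,k_l)\bigr)\Bigr)
=(t;t)_\infty\Tr\prod_{l=1}^n\Bigl(e^{\bi\xi_l\widetilde X_N(\tau_l,k_l)}\,t^{\delta_l^ND}\Bigr).
\end{equation}
Several observables may lie in the same column, in which case the corresponding $\delta_l^N$ vanish.

By Proposition~\ref{prop:linear} and facts (A) and (B), $e^{\bi\xi_l\widetilde X_N(\tau_l,k_l)}\to W_{\bi\xi_lf(k_l)}$ strongly. Also $t^{\delta_l^ND}\to t^{\delta_lD}$ strongly. All these operators are contractions, so their product converges strongly. For large $N$, its diagonal entry at $s_\mu$ has modulus at most $t^{\delta_n|\mu|/2}$, which is summable over $\mu$ since $\delta_n>0$. By dominated convergence, \eqref{eq:char} tends to the expression in Lemma~\ref{lem:gauss} with $v^{(l)}=\xi_lf(k_l)$. By Lemma~\ref{lem:cov}, that expression is
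\[
\exp\Bigl(-\frac12\sum_{l,l'}\xi_l\xi_{l'}\cov\bigl(\Xi(\tau_l,k_l),\Xi(\tau_{l'},k_{l'})\bigr)\Bigr).
\]
L\'evy's continuity theorem completes the proof.
\end{proof}

\subsection{The shift-mixed model}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Fix a pair $(\tau,k)$ and let $r=q^k$. Shifting the summation variable gives $X_N^{\Shift}=r^SX_N$, so
\[
X_N^{\Shift}-\E X_N=r^S(X_N-\E X_N)+\frac{r^S-1}{1-r}\,(1-r)\,\E X_N .
\]
For each fixed value of $S$ we have $r^S\to1$. By \eqref{eq:mean} and \eqref{eq:f}, the last term tends to $-S\int_{y_0}^\infty\cH'(y)t^{ky}\,dy$. Since $S$ is independent of the unshifted tiling and its law does not depend on $N$, the result follows by conditioning on $S$ and applying Theorem~\ref{thm:main}.
\end{proof}

\subsection{Limit shape}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $H_N$ be the linear interpolation of $y\mapsto L^{-1}h_N(\lfloor L\tau\rfloor,Ly)$. Theorem~\ref{thm:main}, \eqref{eq:mean} and \eqref{eq:f} give, for each integer $k\ge1$,
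\[
\frac1L\sum_{y\in L^{-1}\Z'}H_N(y)\,t^{ky}=\frac{X_N(\tau,k)}L\longrightarrow\frac{c_0(k)}{(k\beta)^2}=\int_\R\cH(y)\,t^{ky}\,dy
\]
in probability. Any subsequence has a further subsequence along which this holds almost surely for all $k$, and it suffices to argue along the latter.

In the variable $x=t^y$, these limits say that the moments of the measures $L^{-1}\sum_yH_N(y)t^y\delta_{t^y}$ converge to those of the image of $\cH(y)t^y\,dy$. That image is a finite measure on $[0,2]$, so the measures converge weakly. Since $H_N$ is nondecreasing and $\cH$ is continuous, $H_N\to\cH$ uniformly on compact sets.

Monotonicity also controls the two tails. On the left, $H_N$ is nonnegative and nondecreasing, and $\cH$ vanishes. On the right, $H_N(y)-y+\frac1{2L}$ is nonnegative and nonincreasing, and
\[
\lim_{y\to\infty}(\cH(y)-y)=-y_0-\frac1\pi\int_{y_0}^\infty\vartheta(y)\,dy=\frac1{\pi\beta}\int_0^\pi\log\bigl(2\sin\tfrac\vartheta2\bigr)\,d\vartheta=0 .
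\]
Hence the convergence is uniform on $\R$.
\end{proof}

\end{document}
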